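\documentclass[aps,pre,reprint,longbibliography]{revtex4-2}
\usepackage{amsmath}
\usepackage{amssymb}
\begin{document}
\title{Decimated Histogram Techniques for Spin Glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the three-dimensional bimodal Edwards-Anderson spin glass, multicanonical simulations with power-law or any other histogram profile and parallel tempering are compared to simulations in which all but a fraction $\rho$ of the $V$ spins are summed out. We prove that this shortens the mean round-trip time by a factor of essentially $\rho^{-2}$ or more. With weight tables of polynomial size and a constant cost per spin flip, the guaranteed speed-up is close to four if one sublattice is summed out, and it grows as $(\ln V)^{2/3}$ for sparser sets of retained spins. For an explicit family of hard disorder realizations the speed-up is exponential in $V$.
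\end{abstract}
\maketitle

\section{Introduction}

Low-temperature studies of spin glasses are limited by the time a simulation needs to travel from disordered configurations to the ground state and back. This round-trip time varies over orders of magnitude between disorder realizations, and its mean is dominated by rare hard ones~\cite{Alder}.

The usual tool is parallel tempering (PT)~\cite{PT}, where replicas at different temperatures are exchanged. For Gaussian couplings it has recently been accelerated considerably by cluster moves and an entropic reservoir~\cite{Chilin}.

The multicanonical (MUCA) method~\cite{Berg} uses a single replica and a flat histogram in energy. The $1/k$-ensemble~\cite{Hesselbo} and the feedback method of Ref.~\cite{Trebst} change the shape of this histogram. M\"uller, Schnabel, and Janke~\cite{MSJ} prescribed a shifted power law (PL). For the three-dimensional (3D) bimodal Edwards-Anderson (EA) model of linear size $L=8$ they measured mean round-trip times shorter than those of flat MUCA by a factor of 10 to 15, and shorter than those of PT by a factor of 2 to 3. Vogel and Li~\cite{Vogel} have since gained up to a factor of ten over flat MUCA in two dimensions by irreversible (lifted) updates. All of these gains are measurements at particular lattice sizes.

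Another established idea is to treat some of the spins exactly. Closest to the present work, Hasenbusch and Schaefer~\cite{Hasenbusch} integrated out one sublattice in the exchange step of PT, and noted that the updates could use the decimated action too. Subgraph updates~\cite{Hamze,Selby} and spin elimination in optimization~\cite{Berloff} are related. In statistics the idea is known as collapsing, and several comparison theorems show that it does no harm~\cite{Liu,Chowdhary}. We are not aware of an earlier guarantee of a growing gain at equal cost.

In this work we combine decimation with nonflat histograms and prove three results. First, the speed-up is at least quadratic in the inverse fraction of retained spins, up to a small explicit correction. This holds for every lattice size and every profile, including one optimized for the individual realization. Second, there are realizations for which all energy-dependent weights need a time exponential in the volume $V$, and summing out one sublattice at least halves the exponent. Third, the speed-up in the mean round-trip time can be made to grow as $(\ln V)^{2/3}$ while a spin flip still costs $O(1)$ operations. The obstacle here is that multicanonical weights couple all the eliminated spins to each other. The results are analytical, and no simulations are reported.

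Section~\ref{sec:model} defines the model and the methods. The quadratic law is derived in Sec.~\ref{sec:square} and the hard realizations are constructed in Sec.~\ref{sec:tail}. Section~\ref{sec:cost} establishes the growing speed-up, and Sec.~\ref{sec:conclusion} concludes.

\section{Model and Employed Methods}
\label{sec:model}

The Hamiltonian is
\begin{equation}
H(S)=-\sum_{\langle xy\rangle}J_{xy}S_xS_y ,\qquad S_x=\pm1 ,
\end{equation}
on a periodic simple-cubic lattice of $V=L^3$ sites. The couplings are independent and equal to $\pm1$ with equal probability. Square brackets $[\,\cdot\,]$ denote the exact average over all $2^{3V}$ realizations. The energies of one realization differ by multiples of four. We write $E_g$ for the ground-state energy, $\Omega(E)$ for the density of states, and $S^x$ for the configuration $S$ with the spin at $x$ reversed.

An \emph{energy ensemble} has weights $W(S)=W(H(S))$ which vanish for $H>0$ and are normalized to $\sum_SW(S)=1$. It is simulated by Metropolis flips at uniformly random sites. The PL setting of Ref.~\cite{MSJ} is
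\begin{equation}
W(E)\propto\frac{1}{\Omega(E)}\left(1+\frac{E}{96-E_g}\right)^{-3.6}.
\label{eq:PL}
\end{equation}
As in that work, the weights are taken to be known beforehand.

A round trip leads from the top set $\mathcal T=\{H\ge E_t\}$, where $E_g<E_t\le0$, to a ground state and back. The round-trip time $\tau$ is the inverse of the stationary number of round trips per attempted flip. It is convenient to let the attempts occur at the times of a Poisson process of unit rate, which does not change $\tau$. The fraction of time spent at the top is
\begin{equation}
p=\sum_{S\in\mathcal T}W(S)>0 .
\end{equation}
For flat MUCA and PL, $E_t$ is the highest bin. Since these profiles do not increase with $E$, $1/p$ is at least the number of occupied bins, and $p=O(1/V)$.

We use the electrical description of reversible chains (Ref.~\cite{LP}, Chap.~2). The edge between $S$ and $S^x$ has the conductance
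\begin{equation}
g(S,S^x)=V^{-1}\min\{W(S),W(S^x)\}.
\end{equation}
The probability $h(S)$ of reaching a ground state before $\mathcal T$ is the potential obtained by holding the ground states at one and $\mathcal T$ at zero. The round-trip rate $\sum_{S\in\mathcal T}\sum_xg(S,S^x)h(S^x)$ is the resulting current, so that $\tau$ is the effective resistance. The principles of Thomson and Dirichlet state that
\begin{equation}
\tau=\min_I\sum_e\frac{I(e)^2}{g(e)},\qquad
\frac1\tau=\min_f\sum_eg(e)(\nabla_ef)^2 .
\label{eq:thomson}
\end{equation}
Here $e$ runs over the edges, $I$ over unit flows from the ground states to $\mathcal T$, and $f$ over functions with the boundary values of $h$. The first sum is the dissipation of $I$.

PT needs no separate treatment. Let $M$ replicas with canonical distributions $P_1,\dots,P_M$ attempt flips at unit rate each, with Metropolis exchanges at arbitrary rates. The round-trip time $\tau_{\rm PT}$ of one replica is then the total number of attempted flips per completed round trip. In the Dirichlet principle for PT, take $f$ to depend only on the configuration of this replica. Exchanges do not contribute, and
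\begin{equation}
\frac1M\sum_i\min\{P_i(S),P_i(S^x)\}\le\min\{W(S),W(S^x)\}
\end{equation}
for the pooled weights $W=M^{-1}\sum_iP_i$. Hence $\tau_{\rm PT}\ge\tau$. This is the round-trip form of an observation by Madras and Piccioni~\cite{Madras}. For a turning point $E_t\le-12$ no current passes through positive energies, and removing them can only shorten $\tau$. Every bound below in terms of $\tau$ thus also holds against PT, with $p$ taken from its pooled histogram.

For the \emph{decimated method} we retain a set $\Gamma$ of $\rho V$ sites. The state of the simulation is the configuration $\eta$ on $\Gamma$. A completion of $\eta$ is a configuration $S$ which agrees with it on $\Gamma$, written $S|\eta$. The top of the histogram is raised according to
\begin{equation}
W_\delta(S)=(1-\delta)W(S)+\frac{\delta}{p}\,W(S)\,\mathbf 1_{\mathcal T}(S),
\end{equation}
and random sites of $\Gamma$ are flipped with the Metropolis rule for the weights
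\begin{equation}
\overline W(\eta)=\sum_{S|\eta}W_\delta(S)=\sum_EW_\delta(E)\,\Omega(E|\eta),
\label{eq:marginal}
\end{equation}
where $\Omega(E|\eta)$ counts the completions of energy $E$. At unit rate a completion is drawn from its conditional distribution. Unless a measurement is due, one only has to decide whether it lies in $\mathcal T$.

The simulation is at the top when such a draw lies in $\mathcal T$. It has found a ground state when the lowest energy $E_0(\eta)$ of a completion equals $E_g$. In the network, each $\eta$ is joined to a grounded node $*$ by the conductance $\sum_{S|\eta,\,S\in\mathcal T}W_\delta(S)$. The argument above shows that the round-trip time $\tau_\Gamma$ is the resistance between $\{E_0=E_g\}$ and $*$. The set $\Gamma$ is translated by a random lattice vector before the run, and $\langle\cdot\rangle$ denotes the average over this vector.

The simplest choice for even $L$ is one sublattice of the checkerboard, $\rho=1/2$. If $n_h$ eliminated spins have a local field of modulus $h$, then
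\begin{equation}
\sum_E\Omega(E|\eta)\,y^E=\prod_{h=0,2,4,6}\left(y^h+y^{-h}\right)^{n_h}
\end{equation}
and $E_0=-\sum_hh\,n_h$. All required quantities are thus functions of $(n_2,n_4,n_6)$. They fit into tables with $O(V^3)$ entries, about $2.9\times10^6$ for $L=8$, and a flip changes only six local fields.

\section{Comparison of the Round-Trip Times}
\label{sec:square}

Let $I$ be the minimizing flow of the energy ensemble. We split its dissipation as $\tau=\sum_x\tau_x$, where $\tau_x$ collects the edges on which the spin at $x$ flips. We also put
\begin{equation}
D(S)=\sum_x\frac{I(S,S^x)^2}{g(S,S^x)} .
\end{equation}
Then $\sum_SD(S)=2\tau$, and $\sum_{S\in\mathcal T}D(S)\le\tau$ because no current flows inside $\mathcal T$. Since $\sum_xg(S,S^x)\le W(S)$, the Cauchy-Schwarz inequality gives
\begin{equation}
\Big(\sum_x|I(S,S^x)|\Big)^2\le W(S)D(S).
\label{eq:local}
\end{equation}
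It also shows that merging edges does not increase the dissipation,
\begin{equation}
\frac{\big(\sum_eI(e)\big)^2}{\sum_eg(e)}\le\sum_e\frac{I(e)^2}{g(e)} .
\label{eq:merge}
\end{equation}

We now merge all completions of each $\eta$. For $x\in\Gamma$ the edge $(\eta,\eta^x)$ is given the current $\sum_{S|\eta}I(S,S^x)$. The currents of all other spins stay inside one node and drop out. The current absorbed by the completions of $\eta$ in $\mathcal T$ is passed on to $*$. This defines a unit flow from $\{E_0=E_g\}$ to $*$.

A minimum of sums is at least the sum of the minima, so that
\begin{equation}
\frac{\min\{\overline W(\eta),\overline W(\eta^x)\}}{\rho V}
\ge\frac{1-\delta}{\rho}\sum_{S|\eta}g(S,S^x).
\label{eq:cond}
\end{equation}
By Eq.~\eqref{eq:merge} the flips therefore dissipate at most $\rho(1-\delta)^{-1}\sum_{x\in\Gamma}\tau_x$. Each $S\in\mathcal T$ contributes at least $\delta W(S)/p$ to a conductance to $*$. By Eqs.~\eqref{eq:local} and \eqref{eq:merge} these edges dissipate at most $p\tau/\delta$. Thomson's principle yields
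\begin{equation}
\tau_\Gamma\le\frac{\rho}{1-\delta}\sum_{x\in\Gamma}\tau_x+\frac p\delta\,\tau .
\label{eq:fixed}
\end{equation}
Every site belongs to the translated set with probability $\rho$. Choosing $\delta=\sqrt p/(\rho+\sqrt p)$, we arrive at the first result: \emph{for every lattice size, disorder realization, energy ensemble, and retained set,}
\begin{equation}
\langle\tau_\Gamma\rangle\le\left(\rho+\sqrt p\,\right)^2\tau .
\label{eq:square}
\end{equation}
One factor of $\rho$ arises because the retained spins are tried more often. The other arises because only their share of the resistance remains.

For PL on $L=8$ with a typical $E_g=-900$, the lowest bin of Eq.~\eqref{eq:PL} alone ensures $p<1/4500$. The checkerboard method then needs fewer flips than PL by a factor of at least $3.7$. For large $L$ the guaranteed factor tends to four, uniformly in the disorder and hence also for the mean.

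The gain does not rest on the definition of a round trip. For an irreducible chain and an observable $O$ of mean zero, the asymptotic variance of the time average is twice the least dissipation of a flow with divergence $W(S)O(S)$. Merging completions with $\delta=0$ turns this into a flow for the conditional mean of $O$ given $\eta$. By Eqs.~\eqref{eq:merge} and \eqref{eq:cond}, the variance of this estimator is on average at most $\rho^2$ times the original one, for every observable.

\section{Tails of the Round-Trip Time Distributions}
\label{sec:tail}

Long round-trip times correlate with large ratios $\Omega(E_g+4)/\Omega(E_g)$~\cite{Alder}, and PT is known to gain little in model landscapes of this golf-course type~\cite{Machta}. We construct bimodal realizations for which the ratio is exponential in $V$.

Let $L=4\ell$, with $\ell\ge8$ a multiple of four, and divide the lattice into blocks of $4^3$ sites labeled by $r\in\{0,\dots,\ell-1\}^3$. The layer $r_3=0$ is colored black and the layer $r_3=\ell-1$ white. Any other block is black if $r_1+r_2+r_3\equiv0,1\pmod4$ and white otherwise. Blocks are called even or odd according to this sum. Each color is connected: from a black block one reaches the bottom layer by stepping down from odd blocks and in direction $+1$ from even ones, and white blocks reach the top layer in the same way.

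A face between different colors is called an interface. A bond in direction $i$ which crosses an interface is given $J=-1$ if $x_{i+1}\equiv1,2\pmod4$, with cyclic indices. All other bonds have $J=+1$. We pair adjacent interface bonds with $x_{i+1}\equiv0,1$, and likewise those with $x_{i+1}\equiv2,3$. Each pair spans a plaquette with exactly one negative bond, and we mark its four bonds. The marked plaquettes share no bond, since within a block a face normal to $i$ uses only its own bonds in direction $i+1$.

Each marked plaquette contains an unsatisfied bond. The energy is minimal exactly if it contains only one and all unmarked bonds are satisfied. This is achieved by the uniform configuration, and also by the configuration $X$ in which the black blocks are reversed.

Within a block we use coordinates $0,\dots,3$. A site which is not a corner has some $x_i\in\{1,2\}$. It reaches the central cube $\{1,2\}^3$ along unmarked bonds by changing first $x_{i+1}$ and then $x_{i+2}$. Bonds in the central cube and between blocks of equal color are unmarked too. A corner has an unmarked bond into its block unless all three of its faces are interfaces, in which case we call it a tip. Thus all sites of one color other than tips are connected by unmarked bonds.

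Each block with $2\le r_3\le\ell-3$ has exactly one tip, at $(3,3,3)$ if it is odd and at $(0,0,0)$ if it is even. These $N=\ell^2(\ell-4)$ bulk tips are mutually nonadjacent, and half of them lie on each sublattice. There are $O(L^2)$ further tips. In $X$ every bulk tip has three unsatisfied bonds and can be flipped at no cost.

Finally, one negative bond is made positive. Its ends are non-corner sites of different colors, so only those minimizers remain in which the two colors are parallel. In them all originally negative bonds were unsatisfied and hence all others satisfied. The only ground states are therefore the two uniform configurations, whereas $X$ and its tip flips give $2^N$ states at $E_g+4$. The corner $(3,3,0)$ of an odd bulk block has two unsatisfied bonds in $X$ and is adjacent to no bulk tip. Flipping one or two such corners shows that
\begin{equation}
\Omega(E_g+4k)\ge2^N,\qquad k=1,2,3 .
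\end{equation}
For any energy-dependent weights, each of the $2V$ neighbors of a ground state thus has probability at most $2^{-N}$. Every round trip visits one of them, whence
\begin{equation}
\tau\ge\frac{2^N}{2V}=2^{V/64-O(L^2)} .
\label{eq:lower}
\end{equation}
Only stationarity and single-spin moves were used. The bound therefore also covers sequential sweeps, PT, and the lifted updates of Ref.~\cite{Vogel}.

For the decimated method we take $\Gamma$ within one sublattice. Under uniform weights the integer $H$ then has conditional mean zero for every $\eta$, and $|H|\le3V$. Hence $H\ge0$ has conditional probability at least $1/(3V+1)$. The edge from a single ground state to $*$ shows that uniform weights give
\begin{equation}
\tau_\Gamma\le(3V+1)\,2^{\rho V}
\label{eq:cap}
\end{equation}
for every realization.

We now mix $W_\delta$ with weight $1/2$, the uniform distribution with weight $1/4$, and a flat histogram in $E_0(\eta)$ with weight $1/4$. The last part uses completions of minimal energy, in the spirit of Monte Carlo minimization~\cite{Scheraga}. It requires the density of states of $E_0$, which we take as known in the same way as $\Omega$. The mixture obeys Eq.~\eqref{eq:square} up to a factor of two and Eq.~\eqref{eq:cap} up to a factor of four. For any fixed $\rho<1/64$ its round-trip time distribution thus ends exponentially earlier than that of any energy ensemble.

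On the realizations just constructed the checkerboard already suffices. Let $t=V/128+O(L^2)$ be the number of retained tips, and let $\mu_\beta(\eta)\propto e^{-\beta E_0(\eta)}$. A configuration of energy $E_g+4k$ has at most $2k$ unsatisfied unmarked bonds. These bonds and two signs determine all spins except the tips. At most $4(3V+1)^{2k}2^t$ states $\eta$ therefore have $E_0=E_g+4k$. At $\beta_*=\ln(3V+1)$, summation over $k$ shows that the retained part $\eta_g$ of a ground state has
\begin{equation}
\mu_{\beta_*}(\eta_g)\ge2^{-t-3}.
\label{eq:groundweight}
\end{equation}

For $0\le\beta\le\beta_*$ the Metropolis chain of $\mu_\beta$ has relaxation time $t_{\rm rel}\le e^{O(L^2\ln L)}$, by the standard path argument~\cite{Sinclair,Martinelli}. Indeed, $t_{\rm rel}$ is at most the maximal path length times the largest ratio of load to conductance of an edge, where a path from $\eta$ to $\eta'$ carries the load $\mu_\beta(\eta)\mu_\beta(\eta')$. We rewrite $\eta$ into $\eta'$ layer by layer. At a given edge the intermediate state $\xi$ and the complementary mixture $\xi'$ determine $\eta$ and $\eta'$. Since $E_0$ is a sum of bounded local terms,
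\begin{equation}
E_0(\xi)+E_0(\xi')\le E_0(\eta)+E_0(\eta')+O(L^2).
\end{equation}
The load is thus at most $e^{O(\beta L^2)}\mu_\beta(\xi)$, while the conductance is at least $e^{-12\beta}\mu_\beta(\xi)/V$.

A distribution $\nu$ can be carried to $\mu_\beta$ by a flow of dissipation at most $t_{\rm rel}\sum_\eta\nu^2/\mu_\beta$. In our mixture this costs at most $4V$ times as much, because the flat histogram has at most $V$ bins and so dominates $\mu_\beta/V$ for every $\beta$. We send a unit flow from $\eta_g$ to $\mu_{\beta_*}$, using Eq.~\eqref{eq:groundweight}. We then lower $\beta$ to zero in $O(V\ln V)$ steps of size at most $1/V$, each with a bounded density ratio. From $\mu_0$ the flow passes to $*$ with dissipation $O(V)$. The square root of the dissipation is a norm, so adding these flows gives
\begin{equation}
\tau_\Gamma\le2^{V/128+O(L^2\ln L)} .
\label{eq:upper}
\end{equation}
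Together with Eq.~\eqref{eq:lower} this is the second result: \emph{on these realizations the checkerboard method is faster than every energy ensemble by a factor of at least $2^{V/128-o(V)}$.}

\section{Assessing the Performance at Equal Cost}
\label{sec:cost}

Equation~\eqref{eq:square} promises an unbounded gain in the mean as $\rho\to0$. To turn it into a gain in computing time, the global sum in Eq.~\eqref{eq:marginal} has to be available in $O(1)$ operations. We show that a fixed number of additive quantities determines the weights well enough.

Throughout this section $L$ is even and large. Operations act on words of $O(\ln V)$ bits, and $W$ is given in floating-point words of this length. The notation $A\asymp B$ means that $A/B$ lies between two positive constants. All constants are independent of $L$, of the realization, and of $W$.

\subsection{Choosing the Retained Spins}

Put $\lambda=V^{1/100}$, and let $b$ be the largest even integer with $m=b^3\le\log_2\lambda$. We retain a site if at least one of
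\begin{equation}
x_1+x_2+x_3,\quad x_1+x_2-x_3,\quad x_1-x_2+x_3,
\end{equation}
reduced to $\{0,\dots,L-1\}$, is a multiple of $b$. Then $\Gamma$ lies in one sublattice and
\begin{equation}
\rho\le4/b=O\big((\ln V)^{-1/3}\big).
\label{eq:rho}
\end{equation}
The three forms are linearly independent and change by $\pm1$ along each bond. The connected components of the eliminated sites, called cells, therefore have at most $m$ sites.

Every bond touches exactly one cell. Given $\eta$, let $\omega_a(k)$ count the states of cell $a$ whose energy exceeds its minimum by $4k$, and put $q_a(z)=\sum_k\omega_a(k)z^k$. This polynomial has degree at most $3m$, with $q_a(0)\ge1$ and $q_a(1)\le\lambda$. The number $\Omega(E_0+4k|\eta)$ is the coefficient of $z^k$ in
\begin{equation}
e^{F(z)}=\prod_aq_a(z).
\end{equation}

We call a realization \emph{regular} if, for every translate of $\Gamma$ and every $\eta$, at least $V/\lambda$ cells have $\omega_a(1)\ge1$. All but a fraction $e^{-cV}$ of the realizations are regular, with a constant $c>0$.

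To see this, suppose that a cell with $\omega_a(1)=0$ contains a cube of side $R$ in which all plaquettes are frustrated. In a minimizing state let $d_x$ be the number of unsatisfied bonds at $x$. A flip costs $4(3-d_x)$, so $d_x\in\{0,1,3\}$. If $d_x=3$, the flip gives another minimizer, lowering $d$ by one at three neighbors and raising it at the other three. In the interior of the cube the former must thus have $d=1$ and the latter $d=0$. The numbers $N_d$ of sites in the cube consequently obey $N_1\ge3N_3-O(R^2)$ and $6N_0\ge3N_3-O(R^2)$, which implies
\begin{equation}
\sum_xd_x=N_1+3N_3\le\tfrac43R^3+O(R^2).
\end{equation}
On the other hand, every plaquette has an unsatisfied bond and a bond lies in four plaquettes, so $\sum_xd_x\ge\frac32R^3-O(R^2)$. This is a contradiction for a sufficiently large constant $R$.

Since $\rho\to0$, at least $V/(4R^3)$ disjoint cubes avoid $\Gamma$. Each is fully frustrated with a fixed positive probability, independently of the others. By the Chernoff bound a number proportional to $V$ of them are, except with exponentially small probability. A cell contains at most $m\ll\lambda$ of them. A union bound over the $V$ translates completes the argument.

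\subsection{Finding the Weights}

Consider a regular realization. For $0\le z\le1$ give the cells independent levels $k_a$ with probabilities $P_a(k)=\omega_a(k)z^k/q_a(z)$. Their sum has mean $K(z)=zF'(z)$ and variance $s^2(z)=zK'(z)$. Every cell is excited with probability at most $\lambda z$. At least $V/\lambda$ cells have $P_a(0)P_a(1)\ge z/\lambda^2$, and this product is a lower bound for the variance of the cell. Hence
\begin{equation}
V/\lambda^3\le K'(z)\le\lambda^2V .
\label{eq:slope}
\end{equation}
At $z=1$ the mean energy is zero. For each $E=E_0+4k\le0$ there is thus a unique saddle point $z\in[0,1]$ with $K(z)=k$. We claim that, uniformly down to the lowest level,
\begin{equation}
\Omega(E|\eta)\asymp\frac{e^{F(z)}z^{-k}}{\sqrt{1+s^2(z)}} .
\label{eq:saddle}
\end{equation}
This is an identity for $k=0$. For $k\ge1$ it states that $\sum_ak_a=k$ has probability $\asymp(1+s^2)^{-1/2}$, which we verify in two regimes.

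If $zV\ge V^{1/4}$, we use the characteristic function $\phi$ of $\sum_ak_a-k$. A cell contributes to $|\phi(\theta)|^2$ the factor
\begin{equation}
1-\sum_{i,i'}P_a(i)P_a(i')\big\{1-\cos\big((i-i')\theta\big)\big\}.
\end{equation}
We apply $1-\cos y\ge2y^2/\pi^2$ for $|y|\le\pi$, first to all terms and then only to those with $\{i,i'\}=\{0,1\}$. This gives
\begin{equation}
|\phi(\theta)|\le
\begin{cases}
e^{-s^2\theta^2/5}, & |\theta|\le\pi/(3m),\\
e^{-zV\theta^2/(5\lambda^3)}, & |\theta|\le\pi .
\end{cases}
\end{equation}
The range $|\theta|>\pi/(3m)$ contributes less than any power of $1/V$ to the Fourier inversion integral. The levels are bounded by $3m$ and $m/s\to0$ uniformly, so $\phi(y/s)\to e^{-y^2/2}$ by Lyapunov's theorem. By dominated convergence the probability is $(1+o(1))/(\sqrt{2\pi}\,s)$.

If $zV<V^{1/4}$, some cell has $k_a\ge2$ with probability at most $\lambda Vz^2$. Le Cam's inequality~\cite{LeCam} bounds the total variation distance between a sum of independent indicators and the Poisson law of equal mean by the sum of their squared means. For the number of excited cells this is at most $\lambda^2Vz^2$, and its mean differs from $k$ by at most $3m\lambda Vz^2$. Thus $\sum_ak_a$ is within $O(\lambda^2V^{-1/2})$ of the Poisson law of mean $k$. That law gives $k$ a probability $\asymp k^{-1/2}\ge V^{-1/8}/\lambda$, which is much larger than this error. Finally $s^2=k+O(\lambda^3Vz^2)=k+o(1)$. This proves Eq.~\eqref{eq:saddle}.

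Next we replace $F$ by a few numbers. In a complex disk of radius $\lambda^{-2}$ about any point of $[0,1]$, $q_a$ changes by at most $1/2$ from a value of at least one. Hence $\ln q_a$ is analytic there and changes by less than one. By Cauchy's estimate the $n$th Taylor coefficient of $F$ is at most $V\lambda^{2n}$ in modulus for $n\ge1$.

Let $\Delta=1/\lceil V^{1/4}\rceil$ and $z_j=j\Delta$ for the labels $j=0,\dots,1/\Delta$. We expand each $\ln q_a$ about $z_j$ to order 20, round the coefficients to multiples of $V^{-4}$, and call the sum $F_j$. For $|z-z_j|\le2\Delta$ the function $F_j$ and its first two derivatives agree with those of $F$ up to
\begin{equation}
O(V\lambda^{42}\Delta^{19})+O(V^{-3})=O(V^{-3}).
\label{eq:taylor}
\end{equation}

We call $E=E_0+4k\le0$ admissible for $(\eta,j)$ if some $\hat z\in[0,1]$ satisfies
\begin{equation}
|\hat z-z_j|\le2\Delta,\qquad|\hat zF_j'(\hat z)-k|\le\hat zV^{-2}.
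\label{eq:admissible}
\end{equation}
In that case one solution is selected by a fixed rule, and $\hat\Omega_j(E|\eta)$ denotes the right-hand side of Eq.~\eqref{eq:saddle} evaluated with $F_j$ and $\hat z$.

If the true saddle point obeys $|z-z_j|\le2\Delta$, it is itself a solution by Eq.~\eqref{eq:taylor}. Conversely, any solution has $|K(\hat z)-k|\le2\hat zV^{-2}$, so that $|\hat z-z|\le\hat zV^{-2}$ by Eq.~\eqref{eq:slope}. It follows that $|z-z_j|\le3\Delta$. By the bounds on the Taylor coefficients, $F$ and $s^2$ change by $o(1)$ between $z$ and $\hat z$, and $z^{-k}$ changes by a factor $1+o(1)$. Therefore $\hat\Omega_j\asymp\Omega(E|\eta)$.

The simulation runs on pairs $(\eta,j)$ with the weights
\begin{equation}
\overline U(\eta,j)=\sum_{E\ \rm admissible}W_{1/2}(E)\,\hat\Omega_j(E|\eta).
\label{eq:table}
\end{equation}
They depend only on $j$, $E_0$, and the 21 coefficients of $F_j$. Each of these takes polynomially many values, and Eq.~\eqref{eq:admissible} involves polynomials of fixed degree in one variable. The weights and the probability of a draw in $\mathcal T$ can thus be tabulated in polynomial time. Rounding the entries affects only constants.

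Both $E_0$ and the coefficients are sums over cells. A cell has at most $2^{6m}\le\lambda^6$ boundary configurations, so its contributions can be tabulated as well. A flip changes at most six cells and costs $O(1)$ operations. The moves $j\to j\pm1$ are proposed at rate $1/V$ each and accepted with the Metropolis rule. They require $O(V)$ operations to recompute the sums, which is again $O(1)$ per attempted flip.

\subsection{Comparison of the Mean Round-Trip Times}

Equation~\eqref{eq:table} is the marginal of the weights $U(S,j)=W_{1/2}(S)\,\hat\Omega_j/\Omega(E|\eta)$ on admissible pairs. Let $z(S)$ be the saddle point of $S$. Then $U(S,j)\asymp W_{1/2}(S)$ whenever $|z(S)-z_j|\le2\Delta$, and each $S$ has at most seven admissible labels. The normalization of $U$ is therefore $\asymp1$. The simulation samples $W_{1/2}$ up to bounded, computable factors, which can be removed by reweighting.

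It remains to show that the rare label moves create no bottleneck. Any single flip changes $k$ by at most six and the function $K$ by at most $18m$. By Eq.~\eqref{eq:slope} it moves $z(S)$ by at most $\lambda^4/V$. The tent functions
\begin{equation}
\psi_j(S)=\max\{0,\,1-|z(S)-z_j|/\Delta\}
\end{equation}
sum to one and change by at most $\gamma=\lambda^4/(V\Delta)$ in a flip. We distribute the flow $I$ of Sec.~\ref{sec:square} over the labels,
\begin{equation}
I_j(S,S^x)=\tfrac12\{\psi_j(S)+\psi_j(S^x)\}\,I(S,S^x).
\end{equation}
Only pairs with $|z(S)-z_j|\le2\Delta$ are used, and $\sum_jI_j^2\le I^2$ on every edge.

The divergence at $(S,j)$ is $\psi_j(S)$ times that of $I$, plus the defect
\begin{equation}
\epsilon_j(S)=\tfrac12\sum_xI(S,S^x)\{\psi_j(S^x)-\psi_j(S)\}.
\end{equation}
The defects of one $S$ sum to zero and occupy at most five consecutive labels. By Eq.~\eqref{eq:local} they satisfy $\epsilon_j(S)^2\le\gamma^2W(S)D(S)$. We cancel them by currents along the label edges at fixed $S$, each of size at most $\sum_j|\epsilon_j(S)|$. The conductances of these edges are at least a constant times $W(S)/V$, so the added dissipation is
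\begin{equation}
O(V\gamma^2)\sum_SD(S)=O(V^{-2/5})\,\tau .
\end{equation}
The corrected flow has its sources at the ground states and its sinks in $\mathcal T$. Merging completions as in the derivation of Eq.~\eqref{eq:fixed} and averaging over translates gives
\begin{equation}
\langle\tau_\Gamma\rangle\le C\left(\rho^2+p+V^{-2/5}\right)\tau
\label{eq:regular}
\end{equation}
for every regular realization.

Regularity can be checked from the cell tables in the slightly stronger form established above, in which the same cells have $\omega_a(1)\ge1$ for all $\eta$. Realizations which fail this check are simulated with uniform weights. Only draws with $H\ge0$ are counted there, thinned to the rate $1/(3V+1)$, which needs no further table and preserves Eq.~\eqref{eq:cap}. They add at most $(3V+1)2^{\rho V}e^{-cV}$ to the mean. This is exponentially small because $\rho\to0$, whereas $[\tau]\ge1$.

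With Eq.~\eqref{eq:rho} we obtain the third and main result. \emph{Let $L$ be even and large, and let an energy ensemble with $p\le1/\ln V$ be chosen in any way for each realization. Then the decimated simulation, with set-up time and memory bounded by a fixed power of $V$ and $O(1)$ expected operations per attempted flip, satisfies}
\begin{equation}
\big[\langle\tau_\Gamma\rangle\big]\le\frac{C}{(\ln V)^{2/3}}\,[\tau] .
\label{eq:main}
\end{equation}
This includes flat MUCA and the PL setting. It also includes PT whenever its pooled histogram meets the condition on $p$. By Eq.~\eqref{eq:regular} the same gain holds individually for all but an exponentially small fraction of the realizations.

\section{Conclusion}
\label{sec:conclusion}

Whatever is gained by shaping the energy histogram, a further factor can be gained by summing out spins. For the 3D bimodal EA model the guaranteed speed-up over the power-law setting is close to four with a three-parameter weight table, and it grows without bound at constant cost per flip for sparser retained sets. No assumption on the nature of the spin-glass phase or on the form of the round-trip time distribution enters.

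The bounds have limits. The constants and table sizes behind Eq.~\eqref{eq:main} are far too large for present lattice sizes, so the checkerboard is the version to try in practice, and its wall-clock gain remains to be measured. The comparison of means assumes random-site updates and does not cover the lifted or cluster algorithms of Refs.~\cite{Vogel,Chilin}. The realizations of Sec.~\ref{sec:tail} are too rare to imply an exponential gain in the mean. Whether such a gain occurs is left open.

\begin{thebibliography}{99}
\bibitem{Alder} S. Alder, S. Trebst, A. K. Hartmann, and M. Troyer, J. Stat. Mech. P07008 (2004).
\bibitem{PT} K. Hukushima and K. Nemoto, J. Phys. Soc. Jpn. \textbf{65}, 1604 (1996).
\bibitem{Chilin} C. Chilin, E. Marinari, V. Mart\'in-Mayor, G. Parisi, J. J. Ruiz-Lorenzo, and D. Yllanes, arXiv:2605.25872.
\bibitem{Berg} B. A. Berg and T. Neuhaus, Phys. Rev. Lett. \textbf{68}, 9 (1992).
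\bibitem{Hesselbo} B. Hesselbo and R. B. Stinchcombe, Phys. Rev. Lett. \textbf{74}, 2151 (1995).
\bibitem{Trebst} S. Trebst, D. A. Huse, and M. Troyer, Phys. Rev. E \textbf{70}, 046701 (2004).
\bibitem{MSJ} F. M\"uller, S. Schnabel, and W. Janke, Phys. Rev. E \textbf{102}, 053303 (2020).
\bibitem{Vogel} T. Vogel and Y. W. Li, arXiv:2601.18980.
\bibitem{Hasenbusch} M. Hasenbusch and S. Schaefer, Phys. Rev. E \textbf{82}, 046707 (2010).
\bibitem{Hamze} F. Hamze and N. de Freitas, in \emph{Proceedings of the 20th Conference on Uncertainty in Artificial Intelligence} (2004), p.~243.
\bibitem{Selby} A. Selby, arXiv:1409.3934.
\bibitem{Berloff} N. G. Berloff, arXiv:2505.07163.
\bibitem{Liu} J. S. Liu, J. Am. Stat. Assoc. \textbf{89}, 958 (1994).
\bibitem{Chowdhary} A. Chowdhary, F. Milinanni, J. Chung, and E. Newman, arXiv:2608.27884.
\bibitem{LP} R. Lyons and Y. Peres, \emph{Probability on Trees and Networks} (Cambridge University Press, 2016).
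\bibitem{Madras} N. Madras and M. Piccioni, Ann. Appl. Probab. \textbf{9}, 1202 (1999).
\bibitem{Machta} J. Machta, Phys. Rev. E \textbf{80}, 056706 (2009).
\bibitem{Scheraga} Z. Li and H. A. Scheraga, Proc. Natl. Acad. Sci. USA \textbf{84}, 6611 (1987).
\bibitem{Sinclair} A. Sinclair, Combin. Probab. Comput. \textbf{1}, 351 (1992).
\bibitem{Martinelli} F. Martinelli, in \emph{Lectures on Probability Theory and Statistics}, Lecture Notes in Mathematics Vol.~1717 (Springer, 1999), p.~93.
\bibitem{LeCam} L. Le Cam, Pacific J. Math. \textbf{10}, 1181 (1960).
\end{thebibliography}
\end{document}
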